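# The Master Field of Generalised $QCD_2$ on Closed Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large $N$ limit of Wilson loops with arbitrary self-intersections in generalised $QCD_2$ on closed oriented surfaces of every genus. On the torus a critical set of couplings is excluded. The answer is a finite sum of contour integrals built from the dominant Young tableau, and it obeys a generalised loop equation which closes. Non-contractible loops are controlled term by term, using unitarity and the Gauss–Bonnet formula. In ordinary $QCD_2$ this shows that all moments of their unnormalised traces stay bounded as $N\to\infty$.

## 1. Introduction

A gauge theory with many colours is expected to be governed by a single configuration, the master field [1]. Two dimensions is where this expectation can be tested completely. For ordinary $QCD_2$ the loop equations [2] have led to proofs on the plane [3], the sphere [4] and the torus [5]. Higher genus was recently settled by Dahlqvist [6], building on work of Magee [7].

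Much less is known for generalised $QCD_2$ [8], whose action contains higher Casimirs. Gopakumar [9] computed its loop averages on the plane, using the freeness of non-overlapping loops. Cébron, Dahlqvist and Gabriel [10] classified the generalised planar master fields that are positive. On closed surfaces there are results on the phase structure [11] and on simple loops on the sphere [12].

Three things stand in the way of a general contour on a closed surface. Non-overlapping loops are no longer independent. The Makeenko–Migdal equations do not close. And the plaquette weight is in general not positive, so the probabilistic estimates of [4–6] are unavailable. We shall give a method that needs none of these properties.

Let us fix the theory. The group is $U(N)$, and $\hbar=1/N$. A highest weight $\lambda$, of dimension $d_\lambda$, describes $N$ fermions at the sites
$$x_i=\hbar\big(\lambda_i-i+\tfrac{N+1}{2}\big).$$
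Let $\rho_\lambda$ be the indicator function of the union of the cells $[x_i-\hbar/2,\,x_i+\hbar/2]$. It belongs to the set $\mathcal M$ of compactly supported probability densities bounded by $1$. The trivial representation gives $\rho_0=1_{[-1/2,1/2]}$. With $m_k=\int x^k\rho_\lambda\,dx$, a face of area $a$ has the weight
$$Z_a(U)=\sum_\lambda d_\lambda\,\chi_\lambda(U^{-1})\,e^{-a\Lambda(\lambda)},\qquad \Lambda(\lambda)=N^2\mathcal F(m_1,\dots,m_d).\tag{1.1}$$
Here $\mathcal F$ is a real polynomial of weighted degree $d$, where $m_k$ has degree $k$. On the plane $\mathcal F$ is arbitrary, normalised by $\Lambda(0)=0$. On a closed surface we ensure convergence by requiring
$$\mathcal F=c_d\,m_d+(\text{terms of lower degree}),\qquad c_d>0,\quad d\text{ even}.\tag{1.2}$$
Ordinary $QCD_2$ is $\mathcal F=m_2/2$. We check in Section 3 that the Casimirs of [9] are of the form (1.1).

On a surface of genus $g$ and area $A$ the partition function is $Z=\sum_\lambda d_\lambda^{2-2g}e^{-A\Lambda(\lambda)}$. Its terms define a probability $\pi(\lambda)$, with expectation $\mathbb E$. The corresponding effective action is
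$$S(\rho)=A\,\mathcal F(m(\rho))+(g-1)\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy .$$
We also put
$$V_\rho(x)=\sum_k\frac{\partial\mathcal F}{\partial m_k}(m(\rho))\,x^k,\qquad f_\rho=V_\rho',\qquad G_\rho(z)=\int\frac{\rho(x)\,dx}{z-x}.$$
The Fermi level $E_\rho$ is defined by requiring $\{V_\rho\le E_\rho\}$ to have length one. On the torus, and only there, we assume:

**(T)** For every minimiser $\rho$ of $S$, the level $E_\rho$ is not a critical value of $V_\rho$.

In Section 3 we construct, for each $\rho\in\mathcal M$, a function $\Phi_\rho$ of planar loops. It is a finite sum of contour integrals of $e^{\pm G_\rho}$ and exponentials of $f_\rho$. Write $W(\ell)=\frac1N\mathrm{Tr}\,U_\ell$.

**Theorem.** *Let $\ell_1,\dots,\ell_k$ be any loops in a finite graph drawn on the surface, and let $\mathcal W=\langle W(\ell_1)\cdots W(\ell_k)\rangle$.*

*(a) On the plane, $\mathcal W$ is a power series in $N^{-2}$, convergent for $N\ge2$, with constant term $\prod_j\Phi_{\rho_0}(\ell_j)$.*

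*(b) On the sphere, send a point off the graph to infinity. Then $\mathcal W=\mathbb E\prod_j\Phi_{\rho_\lambda}(\ell_j)+O(N^{-2})$.*

*(c) Let $g\ge1$. If all the loops are contractible, with lifts $\tilde\ell_j$ to the universal cover, then*
$$\mathcal W=\mathbb E\prod_j\Phi_{\rho_\lambda}(\tilde\ell_j)+O(N^{-1}\log^CN).$$
*If $n\ge1$ of them are non-contractible, then $\mathcal W=O(N^{-n}\log^CN)$.*

*(d) If $S$ has a unique minimiser $\rho_*$ in $\mathcal M$, the expectations in (b) and (c) converge to the corresponding products of $\Phi_{\rho_*}$.*

*(e) For ordinary $QCD_2$, (c) holds without logarithms. In particular $\sup_N\langle|\mathrm{Tr}\,U_\ell|^{2p}\rangle<\infty$ for every non-contractible $\ell$ and every $p$.*

Constants may depend on the loops and couplings, but not on $N$. The minimiser is unique, for instance, when $g\le1$ and $\mathcal F=\int V\rho$ is linear. On the sphere $S$ is then strictly convex, and on the torus $\rho_*$ fills the Fermi sea.

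The constant term in (a) recovers the loop averages of [9]. Parts (b)–(d) extend the limit theorems of [4–6] from the quadratic Casimir to the actions (1.2). Part (e) strengthens what is known for the quadratic Casimir itself. There $\langle|W|^2\rangle\to0$ was proved in [5,6], and the first moment of the trace for flat connections was bounded in [7].

In Section 2 we derive four exact rules for manipulating loops. Section 3 solves them on the plane and the sphere. Section 4 bounds loops in nearly geodesic position, and Section 5 assembles the master field for $g\ge1$. We conclude in Section 6. The estimates on $\pi$ are proved in an appendix.

## 2. Loops as Marked Diagrams

A *diagram* $\Gamma$ is a family of $|\Gamma|$ smooth oriented closed curves whose only multiple points are transverse double points. Loops in a graph reduce to this case. We thicken the graph into a ribbon of zero area and draw the loops in general position inside it. The connection is flat there, since $Z_0$ is the delta function, so the traces are unchanged. Accordingly, faces may have any areas $a_F\ge0$ and any topology.

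A *colouring* assigns a highest weight to each face, so that the colour on the left of each edge is the colour $\lambda$ on its right with one box added. If the box is in row $i$, we give the edge the *label* $y=x_i(\lambda)+\hbar/2$. Crossing the edge from right to left moves one cell of $\rho_\lambda$ from $[y-\hbar,y]$ to $[y,y+\hbar]$.

Expand (1.1) in characters. By Pieri's rule, the integral over an edge with colours $\mu,\lambda$ is the projector onto a single invariant unit vector in $\mu^*\otimes\lambda\otimes\mathbb C^N$. This gives the state sum of Witten and Lévy [13]:
$$\Big\langle\prod_{\ell\in\Gamma}\mathrm{Tr}\,U_\ell\Big\rangle=\frac1Z\sum_{\rm colourings}w\;e^{-\sum_Fa_F\Lambda(\lambda_F)},\qquad w=\prod_Fd_{\lambda_F}^{\chi(F)}\prod_vT_v.\tag{2.1}$$
Here $\chi(F)$ is the Euler characteristic, and $T_v$ is the contraction of the four unit vectors that meet at the crossing $v$.

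Draw both strands at $v$ pointing upwards. Call the colours $\lambda$ (right), $\nu$ (left), $\mu$ (below) and $\mu'$ (above). The space $\mathrm{Hom}(\nu,\lambda\otimes\mathbb C^N\otimes\mathbb C^N)$ has an orthonormal basis of isometries indexed by the intermediate colour. Let $P$ exchange the two factors $\mathbb C^N$. The four unit vectors are isometric intertwiners divided by $\sqrt{d_\mu}$, $\sqrt{d_{\mu'}}$, $\sqrt{d_\nu}$, $\sqrt{d_\nu}$, and the trace over $\nu$ gives $d_\nu$. Hence
$$T_v=P_{\mu'\mu}\big/\sqrt{d_\mu d_{\mu'}}\,.\tag{2.2}$$

We now enlarge the set of observables. Choose a base point $*$ off $\Gamma$, and finitely many *marks* on the edges. Each mark reads the label of its edge. An *insertion* is a function $\Psi(y,m,t)$ of these labels, of the moments $m=(m_1,m_2,\dots)$ of the colour at $*$, and of $t=\hbar^2$. Define
$$\langle\Gamma;\Psi\rangle_\lambda=\hbar^{|\Gamma|}\,d_\lambda^{2g-2}\sum_{\text{colourings with }\lambda_*=\lambda}w\,\Psi,\qquad[\Gamma;\Psi]=\mathbb E\,\langle\Gamma;\Psi\rangle_\lambda .$$
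These depend only on the isotopy class of the marked, based diagram.

The areas are absorbed into $\Psi$ as follows. Let $\gamma$ be a path from $*$ to a face $F$. Mark its intersections with $\Gamma$, with sign $\sigma_j=+1$ if it crosses from right to left and $-1$ otherwise. The moments of $\lambda_F$ are then
$$m^\gamma_k=m_k+t\sum_j\sigma_j\,q_k(y_j),$$
where $q_k(y)$ is the average of $k(y+u-u')^{k-1}$ over $u,u'\in[0,\hbar]$. This is a polynomial in $y$ and $t$. Therefore $\Lambda(\lambda_F)-\Lambda(\lambda_*)$ equals
$$\mathcal E_\gamma=\frac{\mathcal F(m^\gamma)-\mathcal F(m)}{t},\qquad\text{with}\qquad\mathcal E_\gamma\big|_{t=0}=\sum_j\sigma_jf_\rho(y_j).\tag{2.3}$$
It is a polynomial of degree at most $d-1$, counting $y$ with degree one and $t$ with degree zero. Choosing one path $\gamma_F$ per face, (2.1) becomes
$$\mathcal W=[\Gamma;\Psi_a],\qquad\Psi_a=\exp\Big(-\sum_Fa_F\,\mathcal E_{\gamma_F}\Big).\tag{2.4}$$

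There are four rules. The first three hold for each fixed $\lambda$.

**Rule 1 (sliding a mark).** *Take either strand through a crossing $v$. Let $y_L,y_R$ be the labels of its edges bordering the left and right faces. Let $\Gamma_v$ be the oriented smoothing at $v$. Then*
$$\langle\Gamma;\Psi(y_L)-\Psi(y_R)\rangle_\lambda=\epsilon_v\Big\langle\Gamma_v;\frac{\Psi(y_L)-\Psi(y_R)}{y_L-y_R}\Big\rangle_\lambda,\tag{2.5}$$
*where $\epsilon_v=1$ if the smoothing splits a curve and $\epsilon_v=t$ if it joins two.*

*Proof.* The operator $\Omega=\sum E_{ab}\otimes E_{ba}$ on $\lambda\otimes\mathbb C^N$ equals $\lambda_i-i+1$ on the component with a box added in row $i$. So on $\lambda\otimes\mathbb C^N\otimes\mathbb C^N$ the right and left labels are the eigenvalues of
$$Y_1=\hbar\,\Omega_{01}+\tfrac12,\qquad Y_2=\hbar\,(\Omega_{02}+P)+\tfrac12 .$$
These obey $Y_2P-PY_1=PY_2-Y_1P=\hbar$. By (2.2), for either strand,
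$$(y_L-y_R)\,T_v=\hbar\,\delta_{\mu\mu'}/d_\mu .$$
Smoothing joins the upper and lower faces and lowers their total Euler characteristic by one. Thus $(y_L-y_R)\,w_\Gamma=\hbar\,w_{\Gamma_v}$. The prefactor $\hbar^{|\Gamma|}$ accounts for $\epsilon_v$. ∎

This is the defining relation of the degenerate affine Hecke algebra, familiar in diagrammatic representation theory [14]. For the quadratic Casimir, Lévy [13] derived the Makeenko–Migdal equations from the same crossing weights.

**Rule 2 (Reidemeister moves).** *A Reidemeister move in a disc $D$ containing neither marks nor $*$ leaves the value unchanged.*

*Proof.* Add $\partial D$ to the graph in the group integral, fix the colours outside $D$, and sum over those inside. Since $\sum d_\lambda\chi_\lambda$ is the delta function, the connection becomes flat in $D$. The holonomy of an arc in $D$ then depends only on its endpoints. ∎

**Rule 3 (removing a circle).** *Suppose a curve without crossings bounds an empty disc not containing $*$. It can be erased by setting its labels equal to $z$ and applying*
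$$\omega_\pm(\Psi)=\pm\oint\frac{dz}{2\pi i}\,e^{\pm G(z)}\,\Psi(z),\qquad G(z)=\frac1z+\sum_{k\ge1}\frac{m^\gamma_k}{z^{k+1}}.\tag{2.6}$$
*The sign is $+$ if the disc lies on the left. The path $\gamma$ ends in the surrounding face, and the contour is a large circle.*

*Proof.* Let $\mu$ be the surrounding colour, with fermions at $x_j$. The circle contributes $\hbar\sum_i(d_{\mu\pm e_i}/d_\mu)\,\Psi(x_i\pm\hbar/2)$. Weyl's formula and direct integration give
$$\frac{d_{\mu\pm e_i}}{d_\mu}=\prod_{j\ne i}\frac{x_i-x_j\pm\hbar}{x_i-x_j},\qquad e^{G(z)}=\prod_j\frac{z-x_j+\hbar/2}{z-x_j-\hbar/2}.$$
So the contribution is the sum of residues (2.6). ∎

This is the generating function of Perelomov and Popov [15].

**Rule 4 (moving the base point).** *Let $\gamma$ run from a new base point to the old one. Then $[\Gamma;\Psi]$ is unchanged if $\Psi(y,m,t)$ is replaced by $\Psi(y,m^\gamma,t)\,e^{-A\mathcal E_\gamma}$.*

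This follows from (2.3), because $[\Gamma;\Psi]=\hbar^{|\Gamma|}Z^{-1}\sum w\,e^{-A\Lambda(\lambda_*)}\Psi$.

We need a class of insertions that is stable under the rules. For $R\ge1$ let
$$B_R=\{\,|y_j|\le R,\ \ |m_k|\le R^k\text{ for all }k,\ \ |t|\le1\,\},$$
with all variables complex. Call $\Psi$ *admissible* if it is a uniform limit of polynomials on each $B_R$, and
$$\sup_{B_R}|\Psi|\le C\,e^{CR^{d-1}}.$$
Exponentials of multiples of $\mathcal E_\gamma$ are admissible, and so are products of admissible insertions. Divided differences preserve admissibility, by Cauchy's estimate on $B_{2R}$. The substitution $m\to m^\gamma$ does so because $|q_k|\le k(2R)^{k-1}$, so that it maps $B_R$ into $B_{CR}$. The integral (2.6) does so because $|G|\le1$ on $|z|=2R$ when the moments lie in $B_R$. Finally, the Schwarz lemma gives
$$|\Psi-\Psi|_{t=0}|\le C\,|t|\,e^{CR^{d-1}}\quad\text{on }B_R.\tag{2.7}$$

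Let $R_\lambda=1+\max|x_i|$. Let $K_\lambda$ be the number of intervals in the support of $\rho_\lambda$. It is also the number of ways to add a box to $\lambda$, or to remove one. The appendix proves three estimates.

**(A1)** There is $R_0$ such that, for each $C$ and all large $N$, $\ \mathbb E\big[e^{CR_\lambda^{d-1}};\,R_\lambda>R_0\big]\le e^{-N}$.

**(A2)** $S$ attains its minimum. Up to an exponentially small probability, $\rho_\lambda$ lies in any prescribed weak neighbourhood of the set of minimisers supported in $[-R_0,R_0]$.

**(A3)** If $g\ge2$, or if $g=1$ and (T) holds, then $\mathbb E K_\lambda^p=O(\log^{5p}N)$ for each $p$. For ordinary $QCD_2$ and $g\ge1$, $\mathbb EK_\lambda^p=O(1)$.

By (A1), the sums defining $[\Gamma;\Psi]$ converge absolutely.

## 3. Planar Loops and the Generalised Loop Equation

We use a theorem of de Graaf and Schrijver [16]. Any diagram on a surface can be given the least number of crossings in its homotopy class by isotopies and Reidemeister moves, none of which increases the number of crossings.

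Regard the plane as a sphere with $*$ at infinity.

**Proposition 1.** *For a planar diagram and an admissible $\Psi$, Rules 1–3 produce in finitely many steps an admissible function $\mathcal R(m,t)$ such that*
$$\langle\Gamma;\Psi\rangle_\lambda=\mathcal R\big(m(\rho_\lambda),N^{-2}\big)\qquad\text{for all }N\text{ and }\lambda .$$

*Proof.* Induct on the number of crossings, and then on the number of curves. For the empty diagram, $\mathcal R=\Psi$. Otherwise take non-increasing moves in the plane that remove all crossings. Before each move, slide the marks out of its disc. The extra terms from Rule 1 have fewer crossings than $\Gamma$. At the end we have disjoint circles, and Rule 3 removes an innermost one. ∎

We define
$$\Phi_\rho(\Gamma;\Psi)=\mathcal R(m(\rho),0),\qquad\Phi_\rho(\ell)=\Phi_\rho(\ell;\Psi_a).\tag{3.1}$$
Every $\rho\in\mathcal M$ is a limit of densities $\rho_\lambda$ with bounded supports, as one sees by rounding its quantiles down to lattice sites. So (3.1) is a limit of $\langle\Gamma;\Psi\rangle_\lambda$, and does not depend on the choices made in the reduction. It is continuous in $\rho$ when the supports stay bounded.

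It obeys Rules 1–3 at $t=0$, and these rules compute it. At $t=0$, marks pass freely through crossings of different curves, and every circle is evaluated with the same $G_\rho$. The tensor product of the one-curve functionals follows the same steps. The induction of Proposition 1 therefore gives factorisation:
$$\Phi_\rho(\Gamma;\,\cdot\,)=\bigotimes_{\ell\in\Gamma}\Phi_\rho(\ell;\,\cdot\,).\tag{3.2}$$

By (2.3), $\Psi_a|_{t=0}$ is a product over the curves. On the plane the outer colour is trivial, so $\mathcal W=\mathcal R(m(\rho_0),t)$, which is holomorphic in $|t|<1$. This proves (a). On the sphere, (2.4), (2.7) and (A1) give (b). Part (d) follows from continuity, (A1) and (A2).

Rule 1 contains the loop equation. Let $\ell_L,\ell_R$ be the two loops obtained by smoothing $v$. Differentiating with respect to the four adjacent areas gives
$$(\partial_{\rm above}+\partial_{\rm below}-\partial_{\rm left}-\partial_{\rm right})\,\Phi_\rho(\ell)=\Phi_\rho\Big(\ell_L\cup\ell_R;\ \frac{f_\rho(y_L)-f_\rho(y_R)}{y_L-y_R}\,\Psi_a\Big),\tag{3.3}$$
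where a derivative in the unbounded face counts as zero. For $f_\rho(y)=y$ this is the Makeenko–Migdal equation. For higher Casimirs it closes only on marked loops.

As an example, take a counterclockwise loop with one inner curl. Let $b$ be the area of the curl and $a$ that of the other bounded face. Let $u$ and $z$ be the inner and outer labels, so that $\Psi(z,u)=e^{-(a+b)f_\rho(z)-bf_\rho(u)}$. Sliding the inner mark out and undoing the curl gives
$$\Phi_\rho(\ell)=\omega_+\big(\Psi(z,z)\big)+(\omega_+\otimes\omega_+)\frac{\Psi(z,u)-\Psi(z,z)}{u-z}
=\oint\!\!\oint_{|u|>|z|}\frac{dz\,du}{(2\pi i)^2}\,\frac{e^{G_\rho(z)+G_\rho(u)}}{u-z}\,\Psi(z,u).$$
For $\rho=\rho_0$ and $f_\rho(y)=y$ this is the familiar $(1-b)e^{-a/2-b}$.

For a counterclockwise simple loop of area $a$ traversed $n$ times it is quicker to argue directly. Multiplication by $\mathrm{Tr}\,U^n$ moves one fermion by $n$ sites. As in Rule 3, the resulting sum is a sum of residues of $\frac1n\prod_j\big(1+\frac{n\hbar}{z-x_j}\big)$ times the area factor. In the limit,
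$$\Phi_\rho(\ell^n)=\frac1n\oint\frac{dz}{2\pi i}\,e^{\,n(G_\rho(z)-af_\rho(z))}.\tag{3.4}$$
On the sphere, formulae of this type go back to [12].

We can now compare with [9], where $\Lambda=\frac12\sum_ka_kN^{1-k}C_k$ with $C_k$ the Perelomov–Popov Casimirs. By the residue formula in Rule 3,
$$N^{1-k}C_k=N^2\,\omega_-\big((z+\tfrac12)^k\big)=N^2\,(m_k+\text{terms of lower degree}).$$
So this action has the form (1.1), and satisfies (1.2) when its top Casimir is even with positive coefficient. Put $u=z-\frac12$. At $\rho_0$ we have $e^{G}=1+1/u$, and varying $\rho$ gives $V_{\rho_0}=\frac12\sum a_k\,u(1+u)^{k-1}$ up to a constant. Hence
$$f_{\rho_0}=\tfrac12\sum_ka_k(1+ku)(1+u)^{k-2},$$
and (3.4) becomes exactly the formula found in [9] from the S-transform.

## 4. Loops in Geodesic Position

For $g\ge1$ the reduction can end on non-contractible curves that still cross. We bound these directly. The starting point is that a crossing is unitary both vertically and horizontally, a property known in subfactor theory as biunitarity.

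**Lemma 2.** *For every $\beta\in[0,\frac12]$,*
$$|T_v|\le(d_\mu d_{\mu'})^{-\beta}\,(d_\lambda d_\nu)^{-(\frac12-\beta)}.$$

*Proof.* Let $\sigma$ be irreducible. By Schur's lemma, an invariant unit vector in $\sigma^*\otimes X$ is $d_\sigma^{-1/2}$ times an isometry $\sigma\to X$. So the contraction of two invariant unit vectors along $\sigma$ has norm $d_\sigma^{-1/2}$.

Contract the two lower vectors at $v$ along $\mu$, and the two upper ones along $\mu'$. Cauchy–Schwarz gives $|T_v|\le(d_\mu d_{\mu'})^{-1/2}$. Pairing the right vectors and the left vectors instead gives $|T_v|\le(d_\lambda d_\nu)^{-1/2}$. Take a weighted geometric mean. ∎

Choose $\beta_v\in[0,\frac12]$ at each crossing. Attach $\beta_v$ to its upper and lower corners, and $\frac12-\beta_v$ to the other two. For each face put
$$\kappa_F=\chi(F)-(\text{sum of the numbers at the corners of }F).$$
Euler's formula and Lemma 2 give
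$$\sum_F\kappa_F=2-2g,\qquad|w|\le\prod_Fd_{\lambda_F}^{\,\kappa_F}.\tag{4.1}$$
Call $\Gamma$ *taut* if the $\beta_v$ can be chosen so that $\kappa_F\le0$ for all $F$.

**Lemma 3.** *Let $g\ge1$. A minimally crossing diagram of non-contractible curves can be made taut by isotopies and third Reidemeister moves.*

*Proof.* Choose a metric of constant curvature $\le0$, and let the curves flow by their geodesic curvature $k$. We use two facts about this flow [17].

1. The number of intersections and self-intersections never increases, and it drops across any time at which a tangency occurs.
2. If a solution ends at a finite time, there is a point each of whose neighbourhoods contains, shortly before that time, a self-intersecting arc of the curve or the whole curve.

A tangency would take the number of crossings below its minimum. A small self-intersecting arc contains a contractible subloop, and deleting it would do the same. No curve fits in a small disc. So the flow exists for all time, and all crossings stay transverse. After a small perturbation, any finite stretch of it consists of isotopies and third moves.

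The total length obeys $dL/d\tau=-\int k^2ds$. Hence $\int|k|\,ds\le(L\int k^2ds)^{1/2}$ tends to zero along a sequence of times. At these times attach to each corner its exterior angle divided by $2\pi$. This is an allowed choice of the $\beta_v$, and Gauss–Bonnet gives
$$2\pi\kappa_F=\int_F(\text{Gauss curvature})+\int_{\partial F}k\,ds\le o(1).$$

Up to homeomorphism there are finitely many diagrams with given numbers of curves and crossings. Pass to a subsequence of a single type along which the $\beta_v$ converge. The limiting values show that this type is taut. ∎

**Proposition 4.** *If $\Gamma$ is taut and $\Psi$ is admissible, then $[\Gamma;\Psi]=O(N^{-|\Gamma|}\log^CN)$. For ordinary $QCD_2$ the logarithm is absent.*

*Proof.* Let $c$ be the number of faces. In each colouring select a face of least dimension, and call its colour $\lambda$. Then (4.1) gives $|w|\le d_\lambda^{2-2g}$.

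Every other colour differs from $\lambda$ by at most $c$ boxes. By (2.3) and admissibility,
$$|e^{-A\Lambda(\lambda_*)}\Psi|\le C\,e^{-A\Lambda(\lambda)+CR_\lambda^{d-1}}.$$
One box changes $K$ by at most one. Colouring the faces along a spanning tree of the dual graph, we find at most $(K_\lambda+c)^c$ colourings with a given selected face and a given $\lambda$. Therefore
$$|[\Gamma;\Psi]|\le C\,N^{-|\Gamma|}\;\mathbb E\Big[(K_\lambda+c)^c\,e^{CR_\lambda^{d-1}}\Big].$$
Apply Cauchy–Schwarz, (A1) and (A3). ∎

## 5. The Master Field

Let $g\ge1$, so that the universal cover is a plane. We write down a candidate for the limit of every marked diagram, and show that it obeys the rules.

Suppose all curves $\ell_j$ of $\Gamma$ are contractible. Lift each of them, with its marks, to a closed curve $\tilde\ell_j$. For a point $\tilde Q$ of the cover, take a path to it from the unbounded face of $\tilde\ell_j$, and set
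$$h_j(\tilde Q)=\sum\sigma f_\rho(y),$$
summed over the intersections of the path with $\tilde\ell_j$. Inside $\Phi_\rho(\tilde\ell_j;\cdot)$ the choice of path is immaterial, since this is true at finite $N$ by (2.3).

For $Q$ on the surface, let $H(Q)$ be the sum of $h_j(\tilde Q)$ over all $j$ and all lifts of $Q$. Only the finitely many lifts in bounded faces contribute. Define
$$\{\Gamma;\Psi\}_\rho=\Big(\bigotimes_j\Phi_\rho(\tilde\ell_j;\cdot)\Big)\Big(\Psi|_{t=0}\;e^{-AH(*)}\Big).\tag{5.1}$$
By deck invariance this is independent of the lifts. If some curve is non-contractible, put $\{\Gamma;\Psi\}_\rho=0$.

Let $\gamma$ be a path from $Q$ to $Q'$. Each intersection of $\gamma$ with $\ell_j$ corresponds to exactly one intersection of a lift of $\gamma$ with $\tilde\ell_j$. Hence, inside (5.1),
$$\mathcal E_\gamma|_{t=0}=H(Q')-H(Q).\tag{5.2}$$

**Lemma 5.** *The functional $\{\Gamma;\Psi\}_\rho$ obeys Rules 1–4 at $t=0$.*

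*Proof.* When a non-contractible curve splits, at least one piece is non-contractible. So if $\Gamma$ contains such a curve, every term in every rule vanishes. Assume it contains none.

For Rule 1 there are three cases.

- If $v$ lies on two different curves, the lifted mark passes no crossing of its own curve, and $\epsilon_v=0$.
- If $v$ splits a curve into two non-contractible pieces, it does not lift to a self-crossing. The mark again passes freely, and the smoothed diagram has value zero.
- If both pieces are contractible, $v$ lifts to a self-crossing. The rule is then the planar Rule 1 combined with (3.2), since $h_j$ is the sum of the corresponding functions for the two pieces.

For Rule 2, choose the paths defining $H(*)$ to avoid the lifts of the disc. In each such lift, $\tilde\ell_j$ undergoes an unmarked Reidemeister move or an isotopy. In Rule 3 the lifted circle encloses no lift of $*$, so it contributes $\omega_\pm$. Rule 4 is (5.2). ∎

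**Proposition 6.** *Let $\Gamma$ have $n\ge0$ non-contractible curves, and let $\Psi$ be admissible. Then*
$$D(\Gamma;\Psi):=[\Gamma;\Psi]-\mathbb E\{\Gamma;\Psi\}_{\rho_\lambda}=O\big(N^{-\max(n,1)}\log^CN\big).$$
*For ordinary $QCD_2$ the logarithm is absent.*

*Proof.* Induct on the number of crossings, and then on the number of curves. For the empty diagram use (2.7) and (A1). In general $\mathbb E\{\Gamma;\Psi\}_{\rho_\lambda}$ is bounded, by Proposition 1 and (A1), and it vanishes if $n\ge1$. So the statement for a diagram implies
$$[\Gamma;\Psi]=O(N^{-n}\log^CN)\qquad(n\ge0).\tag{5.3}$$

Consider a non-increasing Reidemeister move. Clear its disc of $*$ by Rule 4, and then of marks by Rule 1. By Lemma 5, the move changes $D$ only through the smoothing terms. These have fewer crossings, and are of two kinds.

- A splitting contributes $D(\Gamma_v;\Psi')$, where $\Gamma_v$ has at least $n$ non-contractible curves.
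- A joining contributes $N^{-2}[\Gamma_v;\Psi']$, where $\Gamma_v$ has at least $n-2$ of them.

By induction and (5.3), both are of the required order.

By [16] we may thus assume that $\Gamma$ is minimally crossing. A contractible curve then has no crossings and bounds a disc. If there is one, Rules 4 and 3 remove an innermost such curve, leaving $n$ unchanged, and induction applies. If there is none, then $n=|\Gamma|$, and Lemma 3 lets us assume that $\Gamma$ is taut. Proposition 4 completes the proof, and is the only source of logarithms. ∎

Now take $\Psi=\Psi_a$, with $\gamma_F$ ending at $Q_F$. Since $\sum a_F=A$, (5.2) gives
$$\Psi_a|_{t=0}\;e^{-AH(*)}=\exp\Big(-\sum_Fa_F\,H(Q_F)\Big).$$
This is the planar area insertion in which every lift of $F$ has area $a_F$. So (5.1) equals $\prod_j\Phi_\rho(\tilde\ell_j)$, and Proposition 6 proves (c). Taking $p$ copies each of $\ell$ and $\ell^{-1}$ gives (e). The Theorem is proved.

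The same bound holds for flat $SU(N)$ connections when $g\ge2$. Take the quadratic Casimir and $N\ge3$. Formula (2.1), Lemma 2 and the count of colourings are unchanged. The area factors are at most one, and $Z\ge1$. So for a taut diagram, uniformly in the areas,
$$\Big|\Big\langle\prod\mathrm{Tr}\,U_\ell\Big\rangle\Big|\le c\sum_\lambda(K_\lambda+c)^c\,d_\lambda^{-2}\le C\sum_\lambda d_\lambda^{-3/2}.$$
We used $d_\lambda\ge K_\lambda!$, which follows by counting the Weyl orbit of $\lambda$. The last sum is bounded in $N$ [18].

As $A\to0$ the measure converges weakly to the Atiyah–Bott–Goldman measure [19], for which traces depend only on homotopy classes. By Lemma 3, all moments of $\mathrm{Tr}\,U_\ell$ under that measure are bounded in $N$ for every non-contractible $\ell$. This extends the first moment bound of [7].

## 6. Discussions and Conclusions

The genus and the total area affect the limit of a contractible loop only through the density $\rho_*$ and the lift of the loop. For ordinary $QCD_2$ and $g\ge1$ one has $\rho_*=\rho_0$, because the trivial representation minimises both $\Lambda$ and $d_\lambda$. This is why the limit found in [5,6] is the planar master field on the universal cover.

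That conclusion fails for higher Casimirs. Take the torus with $\mathcal F=\int V\rho$ and $V=(x^2-\frac14)(x^2-1)$. Condition (T) holds, and the Fermi sea is $[-1,-\frac12]\cup[\frac12,1]$. For a simple contractible loop, (3.4) gives
$$\Phi_{\rho_*}(\ell)=\tfrac23\,e^{-3a/2}+\tfrac13\,e^{-3a/4}.$$
On the plane a simple loop always gives a single exponential.

Some questions remain open. When (T) fails, our estimate on $K_\lambda$ is lost. When $S$ has several minimisers, the Theorem describes the loop averages as a mixture of the corresponding master fields, but we have not found the proportions. We have treated loops in finite graphs, whereas for the quadratic Casimir the limit is also known for all rectifiable loops. Lastly, we have not considered surfaces with prescribed boundary holonomies, for which the weights $\pi(\lambda)$ themselves cease to be positive.

## Appendix

Here we prove (A1)–(A3). Throughout, $c$ and $C$ denote positive constants.

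**Proof of (A1).** Since $|m_k|\le m_d^{k/d}$ for $k\le d$, (1.2) gives $\mathcal F\ge c\,m_d-C$. Weyl's formula gives $0\le\log d_\lambda\le CN^2(1+m_d^{1/d})$. The trivial representation gives $Z\ge e^{-CN^2}$. Thus $\pi(\lambda)\le e^{-cN^2m_d}$ when $m_d$ exceeds a large constant $M$.

Now $N^2m_d\ge N\sum x_i^d$ and $R_\lambda^{d-1}\le C(1+Nm_d)$. So the representations with $m_d>M$ contribute at most $e^{-cN^2}(CN)^N$ to the expectation in (A1).

Suppose next that $m_d\le M$ and that the outermost fermion is at $x$, with $r=|x|$ large. Move it to an empty site $x'\in[-1,1]$. This lowers $m_d$ by at least $\hbar(r^d-C)$, and changes the lower moments by $O(\hbar r^{d-1})$. So $\Lambda$ decreases by at least $cNr^d$.

The products $\prod_j|x-x_j|$ and $\prod_j|x'-x_j|$ over the other fermions both lie between $e^{-CN}$ and $(2r)^N$. Hence $\pi$ increases by a factor of at least $e^{cNr^d}$. For given $x$ the move is at most $N$-to-one, so this event has probability at most $Ne^{-cNr^d}$. Summing over $x$ proves (A1).

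**Proof of (A2).** The average of $\log|x-y|$ over two cells $k\ge1$ sites apart is $\log(k\hbar)+O(k^{-2})$. The diagonal cells contribute $O(N\log N)$ to $N^2S$. Weyl's formula therefore gives
$$\pi(\lambda)\propto\exp\big(-N^2S(\rho_\lambda)+O(N\log N)\big).$$
The elements of $\mathcal M$ supported in a given interval form a compact set. On it $S$ is continuous, because $\rho\le1$.

Every $\rho\in\mathcal M$ is a limit of densities $\rho_\lambda$ with bounded supports, and at most $e^{CN}$ representations have $R_\lambda\le R_0$. So for any $\rho\in\mathcal M$ and $\varepsilon>0$, the event $\{R_\lambda\le R_0,\ S(\rho_\lambda)>S(\rho)+\varepsilon\}$ has probability at most $e^{-cN^2}$. With (A1) and compactness this proves (A2).

Since $K_\lambda\le N$, the first assertion of (A3) follows once $K_\lambda\ge\log^5N$ is shown to have probability smaller than any power of $1/N$. We may assume $R_\lambda\le R_0$.

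**Proof of (A3) for $g\ge2$.** Let $L=\{Nx_i\}$. Write $\Delta(X)$ for the product of the distances within a set $X$, and $\Delta(X,Y)$ for the product of those between two sets. Then $\pi(L)\propto\Delta(L)^{2-2g}e^{-A\Lambda}$.

Suppose $K_\lambda\ge\log^5N$, and put $p=\lceil\log^3N\rceil$. Some window of $N/\log N$ sites contains $2p$ fermions whose right neighbouring site is empty. Let $I$ be the leftmost $p$ of these and $J$ the rightmost $p$. We compare $L$ with
$$L'=(L\setminus I)\cup(J+1),\qquad L''=(L\setminus J)\cup(I+1).$$

Let $B=L\setminus(I\cup J)$. For $X=I$ or $J$ we have $\Delta(X,X+1)\le\Delta(X)^2$. We also have $\Delta(B,X+1)\le N^p\Delta(B,X)$, since $\prod_{k<N}(1+1/k)=N$. Therefore
$$\frac{\Delta(L')\,\Delta(L'')}{\Delta(L)^2}\le N^{2p}\left(\frac{\Delta(I)\,\Delta(J)}{\Delta(I,J)}\right)^2 .$$

Let $1\le u_1<\dots<u_p\le N$ and $1\le v_1<\dots<v_p$ be the distances of the points of $I$ and of $J$ from the empty site $\max I+1$. Then
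$$\frac{\Delta(I)\,\Delta(J)}{\Delta(I,J)}=\prod_i\frac1{u_i+v_i}\prod_{i<j}\frac{(u_j-u_i)(v_j-v_i)}{(u_j+v_i)(u_i+v_j)}\le\prod_{i<j}\Big(1-\frac{u_i}{u_j}\Big).$$
The $u_i$ occupy $O(\log N)$ dyadic intervals. So at least $cp^2/\log N$ pairs share an interval, and each such pair gives a factor at most $\frac12$.

In passing to $L'$ or $L''$, the moments $m_1,\dots,m_d$ change by $O(p\hbar/\log N)$. The sum of the two changes is $O(p\hbar^2)$. Taylor's formula gives
$$\Lambda(L')+\Lambda(L'')-2\Lambda(L)=O(p+p^2/\log^2N).$$
Altogether,
$$\frac{\pi(L')\,\pi(L'')}{\pi(L)^2}\ge\exp\big(c\log^5N-C\log^4N\big).$$

So one of $L',L''$ is more probable than $L$ by a factor $e^{c\log^5N}$. We recover $L$ from it by naming $2p$ sites, which can be done in at most $e^{C\log^4N}$ ways. The event therefore has probability at most $e^{-c\log^5N}$.

**Proof of (A3) for $g=1$.** Write $V=V_{\rho_\lambda}$ and $E=E_{\rho_\lambda}$. By (A2), (T) and compactness, we may assume that $|V'|\ge c$ on $\{|V-E|\le c\}$. We work in a fixed interval containing $[-R_0,R_0]$ and $\{V\le E+1\}$.

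Moving a fermion from $x$ to an empty site $x'$ changes $\Lambda$ by $N(V(x')-V(x))+O(1)$. Put $\delta=N^{-1}\log^2N$. There are $O(N^2)$ pairs of sites. So, outside an event of probability $CN^2e^{-A\log^2N}$, no available move lowers $V$ by more than $\delta$.

The set $\{V\le E+\delta\}$ contains more than $N$ sites, hence an empty one. Thus every fermion has $V\le E+2\delta$. The set $\{V\le E-\delta\}$ contains fewer than $N$ sites, so some fermion lies outside it. Thus every empty site has $V\ge E-2\delta$.

A fermion next to an empty site therefore has $|V-E|\le3\delta$. There are only $O(\log^2N)$ such sites.

**Proof of (A3) for ordinary $QCD_2$.** Put $n_k=\lambda_k-\lambda_{k+1}$, and let $\bar\lambda$ be the mean of the $\lambda_i$. With $l_i=Nx_i$, use
$$\sum l_i^2=N\bar\lambda^2+\frac1N\sum_{i<j}(l_i-l_j)^2,\qquad(l_i-l_j)^2\ge(j-i)^2+2(j-i)\sum_{i\le k<j}n_k .$$
These give
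$$\Lambda(\lambda)-\Lambda(0)\ge\tfrac12\bar\lambda^2+\tfrac14\sum_k\min(k,N-k)\,n_k .$$
For $g\ge1$ we have $d_\lambda^{2-2g}\le1$ and $Z\ge e^{-A\Lambda(0)}$. Also $K_\lambda=1+\#\{k:n_k>0\}$. For fixed $n_k$, the mean $\bar\lambda$ runs over a translate of $\mathbb Z$. With $q=e^{-A/4}$ we obtain, uniformly in $N$,
$$\mathbb E\,2^{K_\lambda}\le C\prod_{k\ge1}\Big(1+\frac{2q^k}{1-q^k}\Big)^2<\infty .\qquad∎$$
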